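\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}[1]{{#1}^\circ}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Type K iterates without an interior fixed point]{Convergence of type K iterates without an interior fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lins proved that a precompact orbit of a subhomogeneous, type K order-preserving map on the interior of a closed cone converges if the map has an interior fixed point. We replace the compactness and fixed point hypotheses by a single necessary one: the orbit has an accumulation point in the interior. We then treat continuous maps on the closed cone, whose orbits may approach the boundary. On every finite dimensional cone, a bounded orbit accumulates on a connected set of fixed points, and there is a version of this for Banach spaces. That set need not be a point. On cones of dimension three and on symmetric cones, convergence holds for all such maps if and only if the cone is polyhedral. As an application, the shifted power method on a polyhedral cone accumulates only at eigenvectors for the largest eigenvalue.
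\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space and $C\subset X$ is a \emph{closed cone}: a closed convex set that is stable under multiplication by nonnegative scalars and contains no line. Its interior is $\inter C$. The relations $x\le y$ and $x\ll y$ mean $y-x\in C$ and $y-x\in \inter C$. A map $f$ defined on $C$ or $\inter C$ is \emph{order-preserving} when $x\le y$ implies $f(x)\le f(y)$. It is \emph{subhomogeneous} when $f(tx)\le tf(x)$ for $t\ge1$, and \emph{homogeneous} when equality holds for all $t>0$. Following Lins \cite{Lins22}, we call $f$ \emph{type K order-preserving} if each pair $x\le y$ has a constant $\epsilon>0$ with
\begin{equation}\label{typeK}
f(y)-f(x)\ge\epsilon(y-x).
\end{equation}

On $\R^n_{\ge0}$ this notion is due to Jiang \cite{Jiang96}, who proved convergence of the orbits of continuous, subhomogeneous, type K order-preserving maps whose orbits are bounded. The limit may lie on the boundary. The main theorem of Lins \cite[Theorem 3.2]{Lins22} covers every cone with nonempty interior, but only interior limits: if $f:\inter C\to\inter C$ is subhomogeneous and type K order-preserving, and $f$ has a fixed point in $\inter C$, then every orbit with compact closure converges. His later theorem on Krasnoselskii iterates of Thompson metric nonexpansive maps \cite[Theorem 3.1]{Lins23} also assumes compactness and an interior fixed point. For polyhedral cones the fixed point hypothesis can be removed \cite[Remark 3.4]{Lins22}, because Akian, Gaubert, Lemmens and Nussbaum \cite{AGLN06} showed that bounded orbits there are asymptotically periodic. For other cones, the Denjoy--Wolff theorems in \cite{LLNW18} place the accumulation points in a convex subset of the boundary, but do not describe the dynamics on them.

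In section \ref{sec:interior} we remove both the fixed point and the compactness from the theorem of Lins. By Theorem \ref{thm:interior}, an orbit with one accumulation point in $\inter C$ converges to that point in Thompson's metric, and the point is fixed. This holds under a weaker order condition, which also covers primitive matrices.

For orbits that approach the boundary, one would like Jiang's theorem to hold on every cone. We show how much of it does. In section \ref{sec:boundary} we prove that on any finite dimensional cone, the accumulation points of a bounded orbit form a connected set of fixed points (Theorem \ref{thm:boundary} and Corollary \ref{cor:finite}). In a Banach space the same is true of precompact orbits of interior points if $\epsilon$ in \eqref{typeK} is uniform on compact sets, as it is for Krasnoselskii iteration. Without uniformity, such orbits still approach the fixed point set on average. We also give sufficient conditions for convergence.

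In section \ref{sec:nonpoly} we show that convergence fails in general. Theorem \ref{thm:three} constructs a bounded divergent orbit on \emph{every} non-polyhedral cone in $\R^3$. It follows that a finite dimensional cone is polyhedral exactly when convergence holds on all of its linear sections. Section \ref{sec:app} contains applications.

\section{Preliminaries}

When the map $f$ is understood we write $x_k=f^k(x)$, $y_k=f^k(y)$, and so on. The \emph{omega limit set} $\omega(x,f)$ consists of the norm limits of subsequences of $(x_k)$. If $f:C\to C$ is continuous and the orbit has compact closure, then $\omega(x,f)$ is nonempty and compact, and $f$ maps it onto itself. The set of fixed points is $\Fix(f)$.

Two points of $C$ belong to the same \emph{part} if each is below a positive multiple of the other. On a part, \emph{Thompson's metric} is
$$d_T(x,y)=\log\min\{\lambda\ge1: x\le\lambda y\text{ and }y\le\lambda x\}.$$
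If $f$ is order-preserving and subhomogeneous, $\lambda\ge1$, and $x\le\lambda y$, then
\begin{equation}\label{basic}
f^n(x)\le f^n(\lambda y)\le\lambda f^n(y)\quad\text{for all }n.
\end{equation}
So $f$ is nonexpansive for $d_T$. For homogeneous $f$, \eqref{basic} holds for all $\lambda>0$. Within $\inter C$, convergence in norm implies convergence in $d_T$. The converse holds if $C$ is \emph{normal}, meaning that $0\le x\le y$ implies $\|x\|\le\kappa\|y\|$ for a fixed $\kappa$.

Let $C^*$ be the set of continuous linear functionals that are nonnegative on $C$. If $\inter C\ne\varnothing$, then $v\in C$ is an interior point exactly when $\phi(v)>0$ for all nonzero $\phi\in C^*$. For $x\in C$ and $y\in\inter C$ put $M(x/y)=\min\{\lambda:x\le\lambda y\}$. There is a $\phi\in C^*$ with $\phi(y)=1$ and $\phi(x)=M(x/y)$ \cite[Lemma 2.2]{LLNW18}. \emph{Hilbert's projective metric} on $\inter C$ is $d_H(x,y)=\log(M(x/y)M(y/x))$.

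For $v\in C$ let $X_v$ be the span of $\{z:-v\le z\le v\}$. If $X$ is finite dimensional, this order interval is a neighborhood of $0$ in $X_v$. In that case every bounded subset of $X_v$ is below a multiple of $v$, and norm convergence within a part implies convergence in $d_T$.

The cone satisfies \emph{condition G} at $u\in C$ if, for each $t<1$, all points $v\in C$ near $u$ have $v\ge tu$. This condition comes from \cite{BNS03}. It holds at interior points of any cone and at all points of a polyhedral cone.

\section{Orbits with an interior accumulation point}\label{sec:interior}

\begin{definition}
An order-preserving map $f:\inter C\to\inter C$ is \emph{eventually type K} if for each pair $x\le y$ in $\inter C$ there is an $N$ such that, for all $n\ge N$ and $\phi\in C^*$,
$$\phi(x)<\phi(y)\quad\text{implies}\quad\phi(f^n(x))<\phi(f^n(y)).$$
\end{definition}

Type K order-preserving maps have this property with $N=1$. A primitive nonnegative matrix is eventually type K, but fails \eqref{typeK} if it has a zero on its diagonal.

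\begin{theorem}\label{thm:interior}
Let $C$ be a closed cone with nonempty interior, and let $f:\inter C\to\inter C$ be subhomogeneous and eventually type K. Suppose that a subsequence of $f^k(x)$ converges to $u\in\inter C$, in norm or in $d_T$. Then $f(u)=u$ and $d_T(f^k(x),u)\to0$. If $C$ is normal or the orbit has compact closure, then $f^k(x)\to u$ in norm.
\end{theorem}

The proof in \cite{Lins22} starts from a pair of points at maximal distance in $\omega(x,f)$, which requires compactness. We follow the distance between consecutive iterates instead, and show that it can stay constant only along a geodesic. This is the idea behind the asymptotic regularity theorems of Ishikawa \cite{Ishikawa76} and of Goebel and Kirk \cite{GK83} for averaged nonexpansive maps.

Given an orbit $(y_k)$ and $\lambda>0$, put $p_k=\lambda y_k-y_{k+1}$ and $q_k=\lambda y_{k+1}-y_k$. Then
\begin{equation}\label{telescope}
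\sum_{k=0}^{n-1}\lambda^{n-1-k}p_k=\lambda^ny_0-y_n,\qquad
\sum_{k=0}^{n-1}\lambda^{k}q_k=\lambda^ny_n-y_0.
\end{equation}

\begin{lemma}\label{lem:strict}
Let $f$ be as in Theorem \ref{thm:interior}, and let $y\in\inter C$, $n\ge1$ and $\lambda\ge1$. If $f$ is homogeneous, any $\lambda>0$ is allowed.
\begin{enumerate}[(a)]
\item If $y_1\le\lambda y$ and $y_n\ll\lambda^ny$, then $y_{N+1}\ll\lambda y_N$ for all large $N$.
\item If $y\le\lambda y_1$ and $y\ll\lambda^ny_n$, then $y_N\ll\lambda y_{N+1}$ for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{basic}, all $p_k$ lie in $C$, and for $k\le N$,
$$p_N\ge f^{N-k}(\lambda y_k)-f^{N-k}(y_{k+1})\ge0.$$
Apply the definition to the $n$ pairs $y_{k+1}\le\lambda y_k$ with $k<n$. For large $N$, any $\phi\in C^*$ that vanishes at $p_N$ then vanishes at $p_0,\dots,p_{n-1}$. By \eqref{telescope} it vanishes at the interior point $\lambda^ny-y_n$, so $\phi=0$. Hence $p_N\in\inter C$. For (b), use $q_k$ and the pairs $y_k\le\lambda y_{k+1}$ in the same way.
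\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Let $d_T(x_{k_j},u)\to0$. The sequence $d_T(x_k,x_{k+1})$ is nonincreasing; call its limit $\log\lambda$. Since $x_{k_j+N}\to u_N$ in $d_T$,
\begin{equation}\label{constant}
d_T(u_N,u_{N+1})=\log\lambda\quad\text{for all }N\ge0.
\end{equation}
For $i<j$ and $n=k_j-k_i$, nonexpansiveness gives
\begin{equation}\label{return}
d_T(u,u_n)\le d_T(u,x_{k_j})+d_T(x_{k_i},u).
\end{equation}
If $\lambda>1$, we can therefore find $n\ge1$ with $d_T(u,u_n)<\log\lambda$. Both parts of Lemma \ref{lem:strict} then apply to $u$, and they contradict \eqref{constant}. So $\lambda=1$ and $f(u)=u$. Now $d_T(x_k,u)$ is nonincreasing, so it tends to $0$.

For normal cones this gives norm convergence. In any cone, it shows that each $z\in\omega(x,f)$ satisfies $t^{-1}u\le z\le tu$ for all $t>1$, so $z=u$. An orbit with compact closure thus converges in norm.
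\end{proof}

\begin{remark}
Theorem \ref{thm:interior} contains \cite[Theorem 3.2]{Lins22}. Indeed, an interior fixed point $v$ gives $x_k\ge\alpha v$ for some $\alpha>0$, so a precompact orbit accumulates in $\inter C$. For general nonexpansive maps, an accumulation point does not even force the orbit to be bounded \cite{Edelstein64}.
\end{remark}

The eigenvector and compactness hypotheses of \cite[Corollary 3.8]{Lins22} can be removed in the same way.

\begin{corollary}
Let $C$ be a normal, closed cone with nonempty interior, and let $f:\inter C\to\inter C$ be homogeneous and eventually type K. If $f^k(x)/\|f^k(x)\|$ has an accumulation point $u\in\inter C$, then it converges to $u$, and $u$ is an eigenvector.
\end{corollary}

\begin{proof}
The sequences $M(x_{k+1}/x_k)$ and $M(x_k/x_{k+1})$ are nonincreasing; call their limits $\lambda$ and $\mu$. By continuity and homogeneity, $M(u_{N+1}/u_N)=\lambda$ and $M(u_N/u_{N+1})=\mu$ for all $N$. Lemma \ref{lem:strict} forces $M(u_n/u)=\lambda^n$ and $M(u/u_n)=\mu^n$, so $d_H(u,u_n)=n\,d_H(u,u_1)$. Since \eqref{return} also holds for $d_H$, we get $d_H(u,u_1)=0$. Hence $u$ is an eigenvector and $d_H(x_k,u)$ decreases to $0$. Suitable positive multiples of $x_k$ then tend to $u$ in $d_T$, and so in norm.
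\end{proof}

\section{Orbits that approach the boundary}\label{sec:boundary}

\begin{definition}
A map $f:C\to C$ is \emph{uniformly type K on compact sets} if for each compact $K\subset C$ one $\epsilon>0$ satisfies \eqref{typeK} for all $x\le y$ in $K$. An orbit $(x_k)$ is \emph{dominated} if there are $m\ge0$ and $\beta\ge1$ such that $x_k\le\beta x_m$ for all $k\ge m$.
\end{definition}

A bounded orbit of an interior point is dominated, with $m=0$. The next theorem does not require $C$ to be normal or to have interior points. Convexity of $f$ refers to the order $\le$.

\begin{theorem}\label{thm:boundary}
Let $C$ be a closed cone in a Banach space $X$, and let $f:C\to C$ be continuous, subhomogeneous and type K order-preserving. Suppose that the orbit of $x$ has compact closure, and that $x\in\inter C$ or, more generally, that the orbit is dominated. Write $\omega=\omega(x,f)$.
\begin{enumerate}[(a)]
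\item The set $\omega$ lies in one part of $C$ and contains a fixed point, and
$$\lim_{n\to\infty}\frac1n\sum_{k<n}\dist\big(f^k(x),\omega\cap\Fix(f)\big)=0.$$
\item If $X$ is finite dimensional, or if $f$ is uniformly type K on compact sets, then $\omega$ is a connected set of fixed points and $\|f^{k+1}(x)-f^k(x)\|\to0$.
\item If $C$ satisfies condition G at some point of $\omega$, or if $f$ is convex and $x\in\inter C$, then $f^k(x)$ converges to a fixed point.
\end{enumerate}
\end{theorem}

Here the orbit may be at infinite Thompson distance from $\omega$, and $\omega$ need not be compact for $d_T$. What survives is that $\omega$ has finite Thompson diameter. We combine this with a quantitative form of Lemma \ref{lem:strict}.

\begin{lemma}\label{lem:step}
Let $f:C\to C$ be order-preserving and subhomogeneous. Let $y\in C$ and $\lambda>1$ satisfy $y_1\le\lambda y$. Given $n\ge1$, $1\le\beta<\lambda^n$ and $0<\epsilon\le1$, put
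$$\delta=\frac{\epsilon^n}{n}\left(\frac1\beta-\frac1{\lambda^n}\right)>0.$$
\begin{enumerate}[(a)]
\item If $y_n\le\beta y$, and \eqref{typeK} holds for the pairs $y_{k+1}\le\lambda y_k$ with $k<n$, then $y_{n+1}\le(\lambda-\delta)y_n$.
\item If $y\le\lambda y_1$ and $y\le\beta y_n$, and \eqref{typeK} holds for the pairs $y_k\le\lambda y_{k+1}$ with $k<n$, then $y_n\le(\lambda-\delta)y_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $k<n$ we have $p_{k+1}\ge f(\lambda y_k)-f(y_{k+1})\ge\epsilon p_k\ge0$, so $p_n\ge\epsilon^np_k$. By \eqref{telescope},
$$n\lambda^{n-1}\epsilon^{-n}p_n\ge\lambda^ny-y_n\ge(\lambda^n\beta^{-1}-1)y_n.$$
Thus $p_n\ge\lambda\delta y_n\ge\delta y_n$.

(b) Likewise $q_n\ge\epsilon^nq_k$, so $n\lambda^{n-1}\epsilon^{-n}q_n\ge\lambda^ny_n-y\ge(\lambda^n-\beta)y_n$. Thus $q_n\ge\beta\lambda\delta y_n\ge\delta y_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
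Discarding finitely many iterates, assume $x_k\le\beta x$ for all $k$. By \eqref{basic}, $x_l\le\beta x_k$ whenever $l\ge k$. Letting first $l$ and then $k$ tend to infinity along subsequences gives
\begin{equation}\label{diameter}
z\le\beta y\quad\text{for all }y,z\in\omega.
\end{equation}
So $\omega$ lies in one part. The function $\Lambda(y)=\exp d_T(y,f(y))$ maps $\omega$ into $[1,\beta]$. It does not increase along orbits, and it is lower semicontinuous in norm because $C$ is closed. If $y\in\omega$, $\lambda>1$, $\Lambda(y)\le\lambda$ and $\lambda^n>\beta$, then Lemma \ref{lem:step} and \eqref{diameter} give
\begin{equation}\label{drop}
\Lambda(f^n(y))\le\max\{1,\lambda-\delta\}<\lambda.
\end{equation}
Here $\delta$ depends on $y$ only through a constant $\epsilon$ for $2n$ pairs of points in the compact set $\omega\cup\lambda\omega$.

(a) Let $y\in\omega$ be recurrent, that is, $y\in\omega(y,f)$. Lower semicontinuity gives $\Lambda(y)\le\inf_n\Lambda(f^n(y))$. If $\Lambda(y)>1$, this contradicts \eqref{drop} with $\lambda=\Lambda(y)$. So every recurrent point of $\omega$ is fixed.

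The uniform probability measures on $x_0,\dots,x_{n-1}$ live on a compact metric space, and each of their weak limit points is an invariant probability measure on $\omega$. By the Poincar\'e recurrence theorem, it is carried by the recurrent points, hence by $\omega\cap\Fix(f)$. This set is therefore nonempty, and integrating the distance to it proves (a).

(b) Suppose that $\lambda=\sup_\omega\Lambda>1$, and fix $n$ with $\lambda^n>\beta$. Since $f^n(\omega)=\omega$, \eqref{drop} shows that the supremum is not attained. In finite dimensions $\Lambda$ is continuous on $\omega$, so this is impossible. If $f$ is uniformly type K on compact sets, then one $\delta$ works for all $y$, and \eqref{drop} contradicts the definition of $\lambda$. In both cases $\omega\subset\Fix(f)$. Compactness and continuity now give $\|f(x_k)-x_k\|\to0$. A precompact sequence whose increments tend to zero has a connected set of accumulation points.

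(c) Suppose that condition G holds at $u\in\omega$, and let $z^j\to z$ in $\omega$. By \eqref{diameter}, the points $u\pm\beta^{-1}(z^j-z)$ lie in $C$. They tend to $u$, so for each $\eta>0$ and all large $j$,
$$\pm(z^j-z)\le\eta\beta u\le\eta\beta^2z.$$
Thus $d_T(z^j,z)\to0$, so $\Lambda$ is continuous on $\omega$. As in (b), it follows that $\omega\subset\Fix(f)$. Moreover, condition G holds at every $z\in\omega$: if $v\in C$ is near $z$, then $u+\beta^{-1}(v-z)\in C$ is near $u$, whence $v-z\ge-\eta\beta^2z$. Given $z\in\omega$ and $0<t<1$, some $x_k$ therefore satisfies $x_k\ge tz$. By \eqref{basic}, so do all later iterates. Hence $y\ge z$ for all $y,z\in\omega$, and $\omega$ is a point.

Finally, let $f$ be convex and $x\in\inter C$. Take a fixed point $u\in\omega$ and put $v=2\beta x$. Then $u\ll v$ and $f^n(v)\le\beta v$ for all $n$. Given $0<t<1$, choose $x_k$ so close to $u$ that
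$$x_k\le(1-t)u+tv\quad\text{and}\quad u\le(1-t)x_k+tv.$$
Each $f^n$ is convex and order-preserving. Applying it and passing to a limit gives $z\le(1-t)u+t\beta v$ and $u\le(1-t)z+t\beta v$ for all $z\in\omega$. Letting $t\to0$ gives $z=u$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $C$ be a finite dimensional closed cone, and let $f:C\to C$ be continuous, subhomogeneous and type K order-preserving. If $x\in C$ has a bounded orbit, then $\omega(x,f)$ is a connected set of fixed points in one part of $C$. If $C$ is polyhedral, it is a single point.
\end{corollary}

\begin{proof}
Applying \eqref{typeK} to the pair $0\le x_k$ shows that $X_{x_k}\subset X_{x_{k+1}}$. These subspaces are constant from some index $m$ on. The orbit is then a bounded subset of $X_{x_m}$, so it is dominated.
\end{proof}

The polyhedral case recovers \cite[Remark 3.4]{Lins22} without the periodicity theorem of \cite{AGLN06}. The next two examples show that part (b) needs an extra hypothesis, and that convexity cannot be exchanged for concavity in part (c).

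\begin{example}\label{ex:shift}
Let $S$ be the left shift on sequences of zeros and ones indexed by $i\ge0$, and let $z$ be the indicator of the powers of two. The nonzero points of its orbit closure form a countable, locally compact space $\Omega$. It consists of the isolated points $S^nz$ and the unit sequences $e_i$. Define $W(S^nz)=2+2^{-n}$ and $W(e_i)=2-2^{-i}$. Since $W$ is lower semicontinuous, the norm $\|\mu\|_W=\sum_p W(p)|\mu(p)|$ on $\ell^1(\Omega)=C_0(\Omega)^*$ has a weak* compact unit ball. Let $T$ push measures forward by $S$, discarding the mass sent to the zero sequence. It is the adjoint of an operator on $C_0(\Omega)$. Also $\|T\mu\|_W<\|\mu\|_W$ for $\mu\ne0$, because $W$ strictly decreases under $S$.

Embed $\ell^1(\Omega)$ in $\ell^2$ by $\mu\mapsto(2^{-i}\mu(v_i))_i$, where the $v_i$ are dense in the unit ball of $C_0(\Omega)$. On $\|\cdot\|_W$-balls, the $\ell^2$ topology is the weak* topology. So $C=\{(t,\mu):\|\mu\|_W\le t\}$ is a closed cone in $\R\times\ell^2$, and $f(t,\mu)=(t,T\mu)$ is continuous on it. This map is linear, and $\|T\mu\|_W<t$ for all nonzero $(t,\mu)\in C$, so it is type K order-preserving. The orbit of $x=(4,\delta_z)$ has compact closure and satisfies $x_k\le7x$. It accumulates at $(4,\delta_{e_0})$, which is not fixed.
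\end{example}

\begin{example}\label{ex:concave}
Let $C$ be the cone of nonnegative polynomials $Q(t)=a-2bt+ct^2$ on $\R$, a copy of the $2\times2$ positive semidefinite cone. We modify the Riccati map of Kalman filtering. The function
$$\varphi(c)=2c+\sqrt c\,(5+\sin\log c)$$
is concave, since $\varphi''(c)=-\frac54c^{-3/2}(1+\sin\log c)$. Define
$$(BQ)(t)=Q(t)-\frac{(ct-b)^2}{\varphi(c)},\qquad (AQ)(t)=\frac{Q(t)+Q(t-2)}2,$$
with $BQ=Q$ when $c=0$. Since $(ct-b)^2\le cQ(t)$, the map $B$ is continuous and $BQ\ge\frac12Q$. It is concave because $v^2/w$ is jointly convex and nonincreasing in $w>0$. A concave self-map of $C$ is order-preserving and subhomogeneous, and $B-\frac12\id$ is such a map. Hence $f=A\circ B$ is continuous, concave and subhomogeneous, and it satisfies \eqref{typeK} with $\epsilon=\frac14$.

Write an interior orbit as $Q_k(t)=s_k+c_k(t-\xi_k)^2$. Then
$$c_{k+1}=c_k-c_k^2/\varphi(c_k),\qquad\xi_{k+1}=\xi_k+1,\qquad s_{k+1}=s_k+c_{k+1}.$$
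So $c_k\to0$, and $r_k=c_k^{-1/2}$ satisfies
$$r_{k+1}-r_k=\frac1{10-2\sin(2\log r_k)}+o(1).$$
Thus $r_k/k$ is bounded away from $0$ and $\infty$, $s_k$ converges, and the orbit is bounded. If $Q_k(0)=s_k+\xi_k^2/r_k^2$ converged, then $r_k/k$ would have a limit $L>0$. The mean of $r_{k+1}-r_k$ over $K\le k<1.1K$ would then tend to $L$ as $K\to\infty$. Taking $\sin(2\log(LK))\to1$ gives $L\ge\frac19$, and taking $\sin(2\log(LK))\to-1$ gives $L\le\frac1{11}$. So every interior orbit is bounded and none converges.
\end{example}

\section{Non-polyhedral cones}\label{sec:nonpoly}

Example \ref{ex:concave} relies on the algebra of one cone. In dimension three, the same failure occurs whenever Corollary \ref{cor:finite} does not rule it out.

\begin{theorem}\label{thm:three}
Let $C\subset\R^3$ be a closed cone that is not polyhedral. There is a Lipschitz, homogeneous map $f:C\to C$, with $f-\frac12\id$ order-preserving, and a point of $\inter C$ whose orbit is bounded and does not converge.
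\end{theorem}

We will draw a divergent polygonal path. For each of its edges we build an order-preserving map that collapses that edge to its endpoint and fixes all later edges. The map $f$ is an average of these maps and the identity.

The first lemma supplies the maps. It is an order-theoretic relative of Karlovitz's nonexpansive retractions in normed planes \cite{Karlovitz72}.

\begin{lemma}\label{lem:wedge}
Let $w\in\inter C$ and $e_1,e_2\in C$ form a basis of $\R^3$, and write points as $v=\tau w-\alpha_1e_1-\alpha_2e_2$. For $i=1,2$ let $\psi_i,\phi_i\in C^*$ satisfy
$$\psi_i(w)=\phi_i(w)=1,\qquad\psi_i(e_i)=0,\qquad e_i\le\phi_i(e_i)w.$$
Then there is a Lipschitz, homogeneous, order-preserving $g:\R^3\to\R^3$ such that
\begin{enumerate}[(a)]
\item $g(v)=v$ if $\alpha_1\ge0$ and $\alpha_2\ge0$;
\item $g(v)=\psi_1(v)w$ if $\alpha_2\le0$ and $\psi_2(v)\le\psi_1(v)\le\phi_1(v)$.
\end{enumerate}
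\end{lemma}

\begin{proof}
Rescale $e_i$ so that $\phi_i(e_i)=1$. Then $e_i\le w$, so the map
$$G_i(v)=\min\{\phi_i(v),\psi_i(v)\}\,e_i+\psi_i(v)(w-e_i)$$
is order-preserving on $\R^3$. It fixes $\tau w-\alpha e_i$ for $\alpha\ge0$, and it equals $\psi_i(v)w$ when $\phi_i(v)\ge\psi_i(v)$. Since
$$\psi_1(v)=\tau-\alpha_2\psi_1(e_2)\quad\text{and}\quad\psi_2(v)=\tau-\alpha_1\psi_2(e_1),$$
the closed convex sets
$$K=\{\alpha_1,\alpha_2\ge0\},\quad A_1=\{\alpha_2\le0,\ \psi_1\ge\psi_2\},\quad A_2=\{\alpha_1\le0,\ \psi_2\ge\psi_1\}$$
cover $\R^3$. Let $g$ be the identity on $K$ and $G_i$ on $A_i$. The definitions agree on $K\cap A_i$. On $A_1\cap A_2$ we have $\alpha_1,\alpha_2\le0$, so $\psi_2(e_1)\le1$ gives
$$\phi_1(v)\ge\tau-\alpha_1\ge\psi_2(v)=\psi_1(v).$$
Symmetrically $\phi_2(v)\ge\psi_2(v)$, so $G_1(v)=\psi_1(v)w=G_2(v)$ there. Hence $g$ is well defined, and (a) and (b) hold. Every segment splits into finitely many closed segments, each inside one of the three sets. Therefore $g$ is Lipschitz and order-preserving.
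\end{proof}

The second lemma supplies the path. A \emph{supporting line} of a convex function $h$ at $\zeta$ is an affine function $\ell\le h$ with $\ell(\zeta)=h(\zeta)$.

\begin{lemma}\label{lem:profile}
Let $h:\R\to(0,\infty]$ be convex. Suppose that it is finite and increasing on a neighborhood of $[0,\infty)$, and that $h(\xi)/\xi\to\infty$ as $\xi\to\infty$. Then there are numbers $0<t_0<t_0'<t_1<t_1'<\cdots$ tending to infinity, supporting lines $\ell_i$ at points $\zeta_i\in[0,t_i)$, and a decreasing function $\rho:[t_0,\infty)\to(0,\infty)$ such that for all $i$:
\begin{enumerate}[(i)]
\item $\rho(\xi)(\xi-\zeta_i)$ is nonincreasing on $[t_i,\infty)$;
\item $\rho\cdot(h-\ell_i)$ is nondecreasing on $[t_i,t_{i+1}]$;
\item $\rho h\le3$ everywhere, $\rho h=3$ at $t_i$, and $\rho h\le2$ at $t_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_{-1}$ be a supporting line at $\zeta_{-1}=0$. Choose $t_0>0$ with $h(t_0)>\ell_{-1}(t_0)$, and put $\rho(t_0)=3/h(t_0)$. Suppose that $\rho$ has been defined up to $t_i>\zeta_{i-1}$, and that $h(t_i)>\ell_{i-1}(t_i)$.

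Let $p$ increase from the slope of $\ell_{i-1}$ to the right derivative $h'_+(t_i)$. The supporting line of slope $p$ touches $h$ in $[\zeta_{i-1},t_i]$, and its value at $t_i$ moves continuously from $\ell_{i-1}(t_i)$ to $h(t_i)$. So we can choose a supporting line $\ell_i$ at some $\zeta_i\in[\zeta_{i-1},t_i)$ such that $D=h-\ell_i$ has $0<\rho(t_i)D(t_i)\le1$. By convexity, $D(\xi)/(\xi-\zeta_i)$ is nondecreasing for $\xi\ge t_i$. Thus, on an interval where either $\rho D$ or $\rho(\xi)(\xi-\zeta_i)$ is constant, the first of these is nondecreasing and the second is nonincreasing.

Extend $\rho$ continuously, at first keeping $\rho D$ constant. With $p\ge0$ the slope of $\ell_i$, the function
$$\rho h=\rho D+h(\zeta_i)\rho+p\,\rho\cdot(\xi-\zeta_i)$$
is then nonincreasing. Since $h/D\to1$, we reach a point $t_i'\ge t_i+1$ where $\rho h\le2$. From there on keep $\rho(\xi)(\xi-\zeta_i)$ constant. Since $h(\xi)/\xi\to\infty$, there is a first point $t_{i+1}>t_i'$ where $\rho h=3$. This completes the induction, and gives (ii), (iii), and (i) on $[t_i,t_{i+1}]$. In particular $\rho$ is decreasing. For $l>i$ we have $\rho\cdot(\xi-\zeta_i)=\rho\cdot(\xi-\zeta_l)+(\zeta_l-\zeta_i)\rho$, so (i) also holds on $[t_l,t_{l+1}]$.
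\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We divide the proof into four steps.

\medskip\noindent
{Step I. Coordinates.} Let $a$ be a linear functional that is positive on $C\setminus\{0\}$. The set $\Sigma=C\cap\{a=1\}$ is a planar convex body and not a polygon. For some $y\in\Sigma$ the cone $\R_{\ge0}(\Sigma-y)$ is not closed. Otherwise the boundary of $\Sigma$ would consist of two segments near each of its points, and compactness would make $\Sigma$ a polygon. Let $d$ be in the closure of this cone but not in the cone. A line supporting the cone at $d$ gives a nonzero $c\in C^*$ with $c(y)=c(d)=0$. Choose a linear functional $b$ with $b(y)=0$ and $b(d)=1$ that vanishes somewhere in $\inter C$.

In the coordinates $(a,b,c)$ we have $y=(1,0,0)$. By the choice of $d$, the cone $C$ contains points with $b>0$ and $c/b$ arbitrarily small, but no point with $b>0$ and $c=0$. So the positive convex function
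$$h(\xi)=\inf\{t:(t,\xi,1)\in C\}$$
is finite on a neighborhood of $[0,\infty)$. Also $h(\xi)/\xi\to\infty$, since a bound $h(\xi)\le L\xi$ for arbitrarily large $\xi$ would give $(L,1,0)\in C$. Subtracting a large multiple of $c$ from $b$ translates $h$, so we may assume that Lemma \ref{lem:profile} applies.

For $\xi\ge0$ put $e(\xi)=(h(\xi),\xi,1)\in C$. A supporting line $\ell(\xi)=p\xi+q$ defines a functional $\psi_\ell=a-pb-qc\in C^*$, and
\begin{equation}\label{psi}
\psi_\ell\big(sy+re(\xi)\big)=s+r\,(h-\ell)(\xi).
\end{equation}

\medskip\noindent
{Step II. The path.} Take a partition $t_0=\xi_0<\xi_1<\cdots$ of $[t_0,\infty)$ that includes all $t_i$ and $t_i'$. Let $\rho_j=\rho(\xi_j)$, and let $m_j$ be the supporting line at $\xi_j$ with slope $h'_+(\xi_j)$. Define
$$s_0=\tfrac12,\qquad s_{j+1}=s_j+\rho_j\,(h-m_{j+1})(\xi_j).$$
By convexity,
$$0\le s_{j+1}-s_j\le\rho_0(\xi_{j+1}-\xi_j)\big(h'_+(\xi_{j+1})-h'_+(\xi_j)\big).$$
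The total increase of $s_j$ over $[t_i,t_{i+1}]$ therefore tends to zero with the mesh on that interval. Choose the partition so fine that $s_j\le1$ for all $j$, and set
$$w_j=s_jy+\rho_je(\xi_j)\in\inter C.$$
By (iii) we have $a(w_j)\le4$ for all $j$, with $a(w_j)\ge3.5$ infinitely often and $a(w_j)\le3$ infinitely often. Let $I_j$ be the segment from $w_j$ to $w_{j+1}$.

\medskip\noindent
{Step III. One map for each edge.} We claim that there are Lipschitz, homogeneous, order-preserving maps $g_j$ on $\R^3$ with
\begin{equation}\label{gj}
g_j(I_j)=\{w_{j+1}\}\quad\text{and}\quad g_j=\id\text{ on }I_l\text{ for all }l>j.
\end{equation}
Let $[\xi_j,\xi_{j+1}]\subset[t_i,t_{i+1}]$. Take $g_j$ from Lemma \ref{lem:wedge} with $w=w_{j+1}$, $e_1=e(\xi_{j+1})$, $e_2=e(\zeta_i)$, and
$$\psi_1=\frac{\psi_{m_{j+1}}}{s_{j+1}},\qquad\psi_2=\frac{\psi_{\ell_i}}{\psi_{\ell_i}(w)},\qquad\phi_1=\frac{c}{\rho_{j+1}}.$$
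For $\phi_2$ take any element of $C^*$ with $\phi_2(w)=1$ and $\phi_2(e_2)=M(e_2/w)$.

To find the coordinates of $w_l$, put $\theta=(\xi_l-\zeta_i)/(\xi_{j+1}-\zeta_i)$. Then $e(\xi_l)=\theta e_1+(1-\theta)e_2+\nu y$ for a real $\nu$, and convexity gives $\nu\ge0$ when $\theta\ge1$. Substituting $y=(w-\rho_{j+1}e_1)/s_{j+1}$, we find that $w_l$ has
$$\tau=\frac{s_l+\rho_l\nu}{s_{j+1}},\qquad\alpha_1=\tau\rho_{j+1}-\theta\rho_l,\qquad\alpha_2=(\theta-1)\rho_l.$$
If $l>j$, then $\theta\ge1$ and $\tau\ge1$, and $\theta\rho_l\le\rho_{j+1}$ by (i). Hence $\alpha_1,\alpha_2\ge0$ at all these vertices and on the segments between them, so $g_j$ fixes those segments.

For $l=j$ we have $\theta<1$, so $\alpha_2<0$. By \eqref{psi} and the definition of $s_{j+1}$, we have $\psi_1(w_j)=1$. By \eqref{psi}, (ii) and $s_j\le s_{j+1}$, we have $\psi_2(w_j)\le1$. Finally $\phi_1(w_j)=\rho_j/\rho_{j+1}\ge1$. These four conditions hold with equality at $w_{j+1}$, so they hold on $I_j$. Lemma \ref{lem:wedge}(b) now gives \eqref{gj}.

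\medskip\noindent
{Step IV. Averaging.} We will set
$$f=\id+\sum_{i\ge0}\epsilon_i(g_i-\id),$$
and we write $f_j$ for the same expression summed over $i\le j$. Let $L_i\ge1$ be a Lipschitz constant for $g_i-\id$, and let $\eta_j=2^{-j-2}\log1.05$. We choose $\epsilon_j$, $n_j$ and $\sigma_j$ recursively. First take
$$0<\epsilon_j\le2^{-j-2}L_j^{-1}\min\{1,\sigma_0,\dots,\sigma_{j-1}\}.$$
By \eqref{gj},
$$f_j^k(w_j)=w_{j+1}+(1-\epsilon_j)^k(w_j-w_{j+1})\in I_j.$$
Choose $n_j\ge1$ with $d_T(f_j^{n_j}(w_j),w_{j+1})<\eta_j$. Since $f_j$ is continuous and $I_j\subset\inter C$, there is a $\sigma_j>0$ such that every map $F:\R^3\to\R^3$ with $\|F(v)-f_j(v)\|\le\sigma_j\|v\|$ for all $v$ satisfies
\begin{equation}\label{shadow}
d_T\big(F^k(w_j),f_j^k(w_j)\big)<\eta_j\quad\text{for }0\le k\le n_j.
\end{equation}

The resulting $f$ is Lipschitz and homogeneous. Since $\sum\epsilon_i\le\frac12$, the map $f-\frac12\id$ is order-preserving, so $f$ maps $C$ and $\inter C$ into themselves. Since $\sum_{i>j}\epsilon_iL_i\le\sigma_j$, \eqref{shadow} holds for $F=f$ and every $j$. Put $N_j=n_0+\dots+n_{j-1}$. Nonexpansiveness and induction give $d_T(f^{N_j}(w_0),w_j)\le2\sum_{i<j}\eta_i$, and hence
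$$d_T\big(f^{N_j+k}(w_0),f_j^k(w_j)\big)\le\log1.05\quad\text{for }0\le k\le n_j.$$
So $a(f^k(w_0))\le4.2$ for all $k$, and the orbit is bounded. But $a(f^{N_j}(w_0))$ is infinitely often at least $3.5/1.05>3.3$ and infinitely often at most $3.15$.
\end{proof}

Say that $C$ has the \emph{convergence property} if every bounded orbit of every continuous, subhomogeneous, type K order-preserving map $f:C\to C$ converges.

\begin{corollary}
Let $C$ be a closed cone in a finite dimensional space $X$.
\begin{enumerate}[(a)]
\item If $\dim X\le3$, or if $C$ is a symmetric cone, then $C$ has the convergence property if and only if it is polyhedral.
\item In any dimension, $C$ is polyhedral if and only if $C\cap E$ has the convergence property for every subspace $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Polyhedral cones and their sections have the property by Corollary \ref{cor:finite}, and Theorem \ref{thm:three} settles $\dim X\le3$. By a theorem of Klee \cite{Klee59}, a convex body whose planar sections are all polygons is a polytope. So a non-polyhedral cone has a non-polyhedral section of dimension three, which proves (b).

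A symmetric cone is the cone of squares of a Euclidean Jordan algebra. If it is not polyhedral, some simple summand contains orthogonal primitive idempotents $c_1,c_2$. The quadratic representation of $c_1+c_2$ is an order-preserving projection onto a simple subalgebra of rank two, whose cone is a Lorentz cone of dimension at least three \cite[Chapters III--V]{FK94}. Following it by a coordinate projection gives an order-preserving linear projection $P$ onto a subspace $E$ for which $C\cap E$ is the three dimensional Lorentz cone. If $f$ is the map of Theorem \ref{thm:three} on $C\cap E$, then $\frac12\id+(f-\frac12\id)\circ P$ extends it to a continuous, homogeneous, type K order-preserving map on $C$.
\end{proof}

\begin{remark}
We leave two questions open. We do not know whether some non-polyhedral cone of dimension at least four has the convergence property. Also, the cone in Example \ref{ex:shift} has empty interior, and we do not know whether Theorem \ref{thm:boundary}(b) needs uniformity when $x\in\inter C$.
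\end{remark}

\section{Applications}\label{sec:app}

\subsection{Krasnoselskii iteration}
Let $g:C\to C$ be continuous, order-preserving and subhomogeneous, and let $0<\alpha<1$. The map $f=\alpha g+(1-\alpha)\id$ satisfies \eqref{typeK} with $\epsilon=1-\alpha$ for every pair. Suppose that the $f$-orbit of $x\in\inter C$ has compact closure. By Theorem \ref{thm:boundary}(b), $\|g(x_k)-x_k\|\to0$ and every accumulation point is a fixed point of $g$. In contrast with \cite[Corollary 3.6]{Lins22} and \cite[Theorem 3.1]{Lins23}, no fixed point is assumed, and all fixed points of $g$ may lie on the boundary. The maps in Example \ref{ex:concave} and Theorem \ref{thm:three} have this form, so the iterates themselves need not converge.

\subsection{The shifted power method}
The results in \cite{Lins22} on normalized iterates of $g+\id$ need an eigenvector in $\inter C$. The following theorem does not. It applies, for example, to the H-eigenproblem of an arbitrary nonnegative tensor and to the unregularized Wasserstein distance map, both discussed in \cite[Section 5]{Lins22}.

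\begin{theorem}
Let $C$ be a polyhedral cone with nonempty interior in a finite dimensional space, and let $g:C\to C$ be continuous, order-preserving and homogeneous. For $x\in\inter C$, every accumulation point of $(g+\id)^k(x)/\|(g+\id)^k(x)\|$ is an eigenvector for the largest eigenvalue of $g$ on $C$.
\end{theorem}

\begin{proof}
Let $r=\limsup\|(g+\id)^k(x)\|^{1/k}\in[1,\infty)$. Every eigenvector is below a multiple of $x$, so no eigenvalue of $g$ exceeds $r-1$. Put $f=r^{-1}(g+\id)$, which satisfies \eqref{typeK} with $\epsilon=1/r$. Choose a linear functional $\phi$ that is positive on $C\setminus\{0\}$, and let $\hat x_k=x_k/\phi(x_k)$. It suffices to show that $f$ fixes every accumulation point of $(\hat x_k)$.

The numbers $\lambda_k=M(x_{k+1}/x_k)$ decrease to a limit $\lambda_\infty$. Suppose that $\lambda_\infty>1$. Since $\limsup\|x_n\|^{1/n}=1$, there are $n$ and $1\le\beta<\lambda_\infty^n$ with $x_n\le\beta x$, and then $x_{k+n}\le\beta x_k$ for all $k$. Lemma \ref{lem:step}(a) gives
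$$\lambda_{k+n}\le\lambda_k-\frac{\epsilon^n}{n}\left(\frac1\beta-\frac1{\lambda_\infty^n}\right)$$
for all $k$, which is impossible. So $\lambda_\infty\le1$, and every accumulation point $y$ of $(\hat x_k)$ has $f(y)\le y$. Such a point is therefore fixed as soon as $\phi(f(y))\ge1$.

If $(x_k)$ is bounded, it converges to a fixed point by Corollary \ref{cor:finite}. The limit is nonzero, since otherwise $x_n\le\frac12x$ for some $n$ and the orbit would decay exponentially. This settles the bounded case.

Now let $(x_k)$ be unbounded, and let $\hat x_{m_j}\to y$. Choose $k_j$ to maximize $\phi(x_k)$ over $k\le m_j$. Then $k_j\to\infty$, and we may assume that $\hat x_{k_j-1}\to u$. Since $\phi(x_{k_j})\ge\phi(x_{k_j-1})$, we have $\phi(f(u))\ge1$. So $u$ is fixed and $\hat x_{k_j}\to u$. Given $0<t<1$, condition G yields $x_{k_j}\ge t\phi(x_{k_j})u$ for large $j$, and this lower bound passes to all later iterates. Hence
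$$\phi(x_{m_j+1})\ge t\phi(x_{k_j})\ge t\phi(x_{m_j}).$$
Thus $\phi(f(y))\ge t$ for all $t<1$, and $y$ is fixed.
\end{proof}

\end{document}
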